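\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Rc}{\mathcal{R}}

\begin{document}

\title{A short converse for the broadcast channel with three less noisy receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Nair showed that superposition coding attains the capacity region of a broadcast channel with three receivers in less noisy order. Their converse depends on an information inequality that extends this order from single outputs to blocks of outputs. We give a converse that needs no such extension. It splits off the first channel use and treats all later uses as one arbitrary channel, and then needs only the chain rule and two applications of the definition. The same step handles $k$-receiver interleavable channels. We also prove the cardinality bounds, one of which needs a small correction.
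\end{abstract}

\section{Introduction}

A sender wishes to convey independent uniform messages $M_1,\dots,M_k$ over a memoryless broadcast channel $W(y_1,\dots,y_k|x)$ with finite alphabets. In a code of length $n$, message $M_l$ takes $\lceil 2^{nR_l}\rceil$ values, the encoder maps the messages to $X^n$, and receiver $l$ estimates $M_l$ from $Y_l^n$. The rates $(R_1,\dots,R_k)$ are achievable if the probability that some receiver errs can be made to vanish as $n\to\infty$. The closure of the set of achievable rates is the capacity region. All auxiliary random variables below take finitely many values, and logarithms are to base two.

\begin{definition}[K\"orner and Marton \cite{km}]\label{def:ln}
We write $Y_s\succeq Y_t$, and call $Y_s$ \emph{less noisy} than $Y_t$, when every Markov chain $T\to X\to(Y_s,Y_t)$ has $I(T;Y_s)\ge I(T;Y_t)$. The channel $W$ is \emph{less noisy} when $Y_1\succeq\cdots\succeq Y_k$.
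\end{definition}

\begin{remark}
Let $Y_s\succeq Y_t$ and $(G,T)\to X\to(Y_s,Y_t)$. Applying the definition given each value of $G$ and averaging yields $I(T;Y_s|G)\ge I(T;Y_t|G)$, that is,
\begin{equation}\label{eq:ln}
H(T|G,Y_s)\le H(T|G,Y_t).
\end{equation}
\end{remark}

The capacity region of a less noisy channel was found in \cite{km} for $k=2$, and by Wang and Nair \cite{wn} for $k=3$. The converse in \cite{wn}, which is the simplest one known to us, expands each rate over the $n$ channel uses. In the $i$th term it exchanges the past outputs $Y_1^{i-1}$ or $Y_3^{i-1}$ for $Y_2^{i-1}$. Definition~\ref{def:ln} compares only single outputs, so this exchange requires a separate inequality \cite[Lemma~1]{wn}, proved by passing through strings that mix the outputs of two receivers. That inequality is a form of the tensorization of the less noisy order; see also \cite[Prop.~5]{sr} and \cite[Prop.~16]{pw}. An extension to channels with state \cite{hh} uses it as well, and a related converse \cite[App.~IV]{ce} handles mixed strings with the Csisz\'ar sum identity.

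Our observation is that blocks of outputs never have to be compared. The variable $T$ in \eqref{eq:ln} is arbitrary, so it may be a receiver's entire \emph{future}. We therefore exchange only the first output, and leave the rest to induction. The inequality of \cite{wn}, the mixed strings and the sums over time all drop out.

Two ingredients are borrowed. Placing the middle receiver's output in both auxiliary variables is the idea of \cite{wn}. Deducing a converse from subadditivity over product channels is an established method \cite{nair13}. In particular, Geng, Gohari, Nair and Yu \cite{ggny} prove subadditivity of a weighted form of Marton's two-receiver sum rate under a hypothesis on just one factor, and our Lemma~\ref{le:split} has the same shape.

We treat three receivers first, and then the $k$-receiver class introduced in \cite{wn}.

\section{Three less noisy receivers}

For any three-receiver channel $W$, less noisy or not, let $\Rc(W)$ be the set of $(R_1,R_2,R_3)\in\mathbb{R}^3$ such that
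\begin{equation}\label{eq:region}
R_1\le I(X;Y_1|V),\qquad R_2\le I(V;Y_2|U),\qquad R_3\le I(U;Y_3)
\end{equation}
for some Markov chain $U\to V\to X\to(Y_1,Y_2,Y_3)$. Negative coordinates are allowed for convenience. We denote the three right-hand sides by $r_1,r_2,r_3$.

\begin{theorem}\label{th:three}
If $W$ is a less noisy channel with three receivers, its capacity region is the nonnegative part of $\Rc(W)$. Every point of $\Rc(W)$ is obtained with $|U|\le|X|+2$ and $|V|\le(|X|+1)^2$. Moreover, $\Rc(W)$ is the convex hull of the points obtained with $|U|\le|X|$ and $|V|\le|X|^2$.
\end{theorem}

\begin{remark}
This is Theorem~1 of \cite{wn}, except that the bounds stated there are $|U|\le|X|+1$ and $|V|\le(|X|+1)^2$. If those bounds are understood up to a convex hull, ours imply them. If they are understood without one, the bound on $|V|$ stands but the bound on $|U|$ is false: the Appendix gives a channel that needs $|X|+2$ values.
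\end{remark}

\subsection{Achievability}\label{sec:ach}

This half is ordinary superposition coding \cite{cover,berg}, as in \cite{wn}. We use the joint typicality lemma \cite[Sec.~2.5]{ek}: for a law $p(a,b,c)$ and any $(a^n,c^n)$, a sequence drawn from $\prod_i p(b_i|a_i)$ is jointly $\epsilon$-typical with $(a^n,c^n)$ with probability at most $2^{-n(I(B;C|A)-\delta(\epsilon))}$, where $\delta(\epsilon)\to0$ as $\epsilon\to0$.

Put $(U_1,U_2,U_3)=(X,V,U)$ and let $U_4$ be constant. For $j=3,2,1$, attach to each word $u_{j+1}^n$ one word $u_j^n$ for each value of $M_j$, drawn independently from $\prod_i p(u_{j,i}|u_{j+1,i})$. The messages select a path in this tree, and its last word is sent. Receiver $l$ decodes the layers $j=3,\dots,l$ in turn. At each layer it looks for the unique child of the current word that is jointly typical with that word and $Y_l^n$.

The correct child passes this test with probability tending to one. Each of its siblings is independent of $Y_l^n$ given the parent. By the union bound, the error at layer $j$ therefore vanishes for small $\epsilon$ if $R_j<I(U_j;Y_l|U_{j+1})$. Since $Y_l\succeq Y_j$ for $l\le j$, it is enough that $R_j<r_j$. A layer of rate zero needs no decoding. Taking the closure gives every nonnegative point of $\Rc(W)$.

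\subsection{Converse}\label{sec:conv}

Let $W\times W'$ be the channel that uses $W$ and $W'$ independently, with input $(X,X')$ and with output $(Y_l,Y_l')$ at receiver $l$. Sums of sets are Minkowski sums.

\begin{lemma}\label{le:split}
If $W$ is less noisy and $W'$ is arbitrary, then $\Rc(W\times W')\subseteq\Rc(W)+\Rc(W')$.
\end{lemma}

\begin{proof}
Given $U\to V\to(X,X')$, set $U'=(U,Y_2)$ and $V'=(V,Y_2)$. The outputs of each factor depend on all other variables only through that factor's input, and $U$ is independent of $(Y_2,X')$ given $V$. Hence $U\to V\to X$ and $U'\to V'\to X'$ are admissible in \eqref{eq:region} for $W$ and $W'$. By the chain rule,
\begin{align*}
I(X,X';Y_1,Y_1'|V)&=I(X;Y_1|V)+H(Y_1'|V,Y_1)-H(Y_1'|X')\\
&\stackrel{(a)}{\le} I(X;Y_1|V)+I(X';Y_1'|V'),\\[3pt]
I(V;Y_2,Y_2'|U)&=I(V;Y_2|U)+I(V';Y_2'|U'),\\[3pt]
I(U;Y_3,Y_3')&\le I(U;Y_3)+H(Y_3')-H(Y_3'|U,Y_3)\\
&\stackrel{(b)}{\le} I(U;Y_3)+I(U';Y_3').
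\end{align*}
Step $(a)$ is $H(Y_1'|V,Y_1)\le H(Y_1'|V,Y_2)$, and step $(b)$ is $H(Y_3'|U,Y_2)\le H(Y_3'|U,Y_3)$. Both are instances of \eqref{eq:ln}.
\end{proof}

The set $\Rc(W)$ is convex: adjoining a time-sharing variable to both $U$ and $V$ averages $r_1$ and $r_2$, and gives at least the average of $r_3$. So Lemma~\ref{le:split} with $W'=W^{n-1}$ yields, by induction,
\[
\Rc(W^n)\subseteq \Rc(W)+(n-1)\Rc(W)=n\Rc(W).
\]
Now take codes with vanishing error probability, and put $U=M_3$ and $V=(M_2,M_3)$. By Fano's inequality and the independence of the messages, there are $\epsilon_n\to0$ with
\[
n(R_1-\epsilon_n)\le I(X^n;Y_1^n|V),\qquad
n(R_2-\epsilon_n)\le I(V;Y_2^n|U),\qquad
n(R_3-\epsilon_n)\le I(U;Y_3^n).
\]
Thus $(R_1-\epsilon_n,R_2-\epsilon_n,R_3-\epsilon_n)\in\frac1n\Rc(W^n)\subseteq\Rc(W)$. The cardinality bounds below show, by compactness, that $\Rc(W)$ is closed. Letting $n\to\infty$ proves the converse.

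\subsection{Cardinality bounds}\label{sec:card}

We use the usual Carath\'eodory argument in the following form. A bounded polytope $\{w\ge0:Aw=b\}$ defined by $d$ equations is the convex hull of its vertices, and each vertex has at most $d$ nonzero entries.

Replacing $V$ by $(U,V)$ does not change $(r_1,r_2,r_3)$, so assume that $U$ is a fixed function of $V$. Consider two polytopes.
\begin{enumerate}
\item[(i)] Vary $p(u)$, keeping $p(v,x|u)$ and $p(x)$ fixed. This imposes $|X|$ equations. As $H(Y_3)$ is constant, $r_1,r_2,r_3$ are affine in $p(u)$.
\item[(ii)] Vary $p(v)$, keeping $p(x|v)$ and $p(u,x)$ fixed. This imposes $|U||X|$ equations. Here $r_3$ is constant, while $r_1$ and $r_2=H(Y_2|U)-H(Y_2|V)$ are affine in $p(v)$.
\end{enumerate}
Decomposing into vertices in (i), and then in (ii), writes $(r_1,r_2,r_3)$ as a convex combination of triples with $|U|\le|X|$ and $|V|\le|X|^2$.

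To avoid the convex hull, fix also $r_2$ and $r_3$ in (i), and move to a vertex that maximizes $r_1$. This gives $|U|\le|X|+2$. Then fix also $r_2$ in (ii) and do the same. This gives $|V|\le(|X|+2)|X|+1=(|X|+1)^2$, and Theorem~\ref{th:three} is proved. \qed

\section{Interleavable channels with $k$ receivers}

\begin{definition}[Wang and Nair \cite{wn}]
A channel is \emph{interleavable} if there is a cascade of channels $X\to Z_1\to\cdots\to Z_{k-1}$ such that
\[
Z_{l-1}\succeq Y_l\succeq Z_l,\qquad 1\le l\le k,
\]
where $Z_0=X$ and $Z_k$ is constant.
\end{definition}

The previous section is the case $k=3$ with $Z_1=Z_2=Y_2$. For any $k$-receiver channel, let $\Rc(W)$ now be the set of real tuples with
\[
R_l\le r_l:=I(U_l;Y_l|U_{l+1}),\qquad 1\le l\le k,
\]
for some Markov chain $U_k\to\cdots\to U_1=X\to(Y_1,\dots,Y_k)$, where $U_{k+1}$ is constant.

\begin{theorem}\label{th:k}
The capacity region of an interleavable channel $W$ is the nonnegative part of $\Rc(W)$. One may take $|U_l|\le|X||U_{l+1}|+l-1$ for $2\le l\le k$ or, if the convex hull is taken, $|U_l|\le|X|^{k-l+1}$.
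\end{theorem}

The region is that of \cite[Theorem~2]{wn}. We recover the cardinality bounds stated there in the convex hull sense.

\begin{proof}
We first extend Lemma~\ref{le:split} to interleavable $W$. Given $U_k\to\cdots\to U_1=(X,X')$, generate the cascade from $X$, conditionally independently of all other variables. Put $U_l'=(U_l,Z_{l-1})$. Then $U_1',\dots,U_{k+1}'$ is a Markov chain, with transitions $p(u_{l+1}|u_l)p(z_l|z_{l-1})$. For every $l$, the chain rule and two uses of \eqref{eq:ln} give
\begin{align*}
I(U_l;Y_l,Y_l'|U_{l+1})
&=I(U_l;Y_l|U_{l+1})+H(Y_l'|U_{l+1},Y_l)-H(Y_l'|U_l,Y_l)\\
&\le I(U_l;Y_l|U_{l+1})+H(Y_l'|U_{l+1},Z_l)-H(Y_l'|U_l,Z_{l-1})\\
&=I(U_l;Y_l|U_{l+1})+I(U_l';Y_l'|U_{l+1}').
\end{align*}
For $l=1$ the last two terms equal $I(X;Y_1|U_2)$ and $I(X';Y_1'|U_2')$. Hence $\Rc(W\times W')\subseteq\Rc(W)+\Rc(W')$.

The converse now follows as in Section~\ref{sec:conv}, with $U_l=(M_l,\dots,M_k)$ for $l\ge2$. Achievability is Section~\ref{sec:ach} with $k$ layers.

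For the cardinalities, make $U_{l+1}$ a function of $U_l$ for each $l\ge2$. For $l=k,\dots,2$ in turn, vary $p(u_l)$ while keeping $p(u_{l-1},\dots,u_1|u_l)$ and $p(u_{l+1},x)$ fixed. This imposes $|X||U_{l+1}|$ equations, leaves $r_{l+1},\dots,r_k$ constant, and makes $r_1,\dots,r_l$ affine. Decomposing into vertices gives the convex hull bound. Fixing $r_2,\dots,r_l$ and maximizing $r_1$ gives the other bound.
\end{proof}

\section{Conclusion}

The converse for three less noisy receivers follows from the definition of the order, applied to the first channel use with the remaining outputs as the auxiliary variable. The same holds for interleavable channels. The argument does not settle general less noisy channels with four or more receivers.

\section*{Appendix: A channel that needs $|U|=|X|+2$}

This example is not used in the proofs above. It shows only that the bound $|X|+2$ in Theorem~\ref{th:three} cannot be replaced by $|X|+1$.

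Let $h$ be the binary entropy function and $q*\delta=q(1-\delta)+(1-q)\delta$. For $0<\delta<\frac12$ and $c=1-h(\delta)$,
\begin{equation}\label{eq:bsc}
F(q):=c\,h(q)-h(q*\delta)+h(\delta)\ge0,\quad\text{with equality exactly for }q\in\{0,\tfrac12,1\}.
\end{equation}
The inequality is the known comparison of binary erasure and symmetric channels of equal capacity (see \cite{nair10}). We prove it because we need the equality cases. The function $F$ vanishes at $0,\frac12,1$, and $F'(\frac12)=0$. The equation $F''(q)=0$ reduces to $(1-c)(1-2\delta)^2q(1-q)=c\,\delta(1-\delta)$, which has at most two roots. By Rolle's theorem, $F$ has no further zero. Since $F'(0+)=+\infty$ and $F(q)=F(1-q)$, \eqref{eq:bsc} follows.

Fix $0<\delta_1<\delta_2<\frac12$. Put $c_s=1-h(\delta_s)$ and $\lambda_s=1/(1+c_s)$, so that $0<\lambda_1<\lambda_2<1$. The input is $X=(S,B)\in\{1,2\}\times\{0,1\}$, and $N$ is $B$ flipped with probability $\delta_S$. Every receiver sees $S$ and a fair coin tossed by the channel. On heads, every receiver also sees $B$. On tails, receiver $l$ sees $N$ if $l\le S$, and nothing more otherwise. Each $Y_{l+1}$ is a function of $Y_l$, so the channel is less noisy. Also $I(X;Y_3)=H(S)+\frac12H(B|S)\le\frac32$, with equality only for uniform $X$.

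Take any chain $U\to V\to X$. As before, we may assume that $U$ is a function of $V$. For $A\in\{U,V\}$ let
\[
a_s(A)=\tfrac12P(S=s)H(B|A,S=s),\qquad b_s(A)=\tfrac12P(S=s)I(B;N|A,S=s).
\]
Then $b_s(A)\le c_sa_s(A)$ by \eqref{eq:bsc}, and
\[
I(X;Y_l|A)=H(S|A)+a_1(A)+a_2(A)+\sum_{s\ge l}b_s(A).
\]
Substituting this into $r_1=I(X;Y_1|V)$, $r_2=I(X;Y_2|U)-I(X;Y_2|V)$ and $r_3=I(X;Y_3)-I(X;Y_3|U)$ gives
\begin{align}
I(X;Y_3)-\lambda_1r_1-\lambda_2r_2-r_3
={}&(1-\lambda_2)\,[H(S|U)+a_1(U)-a_1(V)]\notag\\
&+(\lambda_2-\lambda_1)\,[H(S|V)+a_2(V)+b_2(V)]\notag\\
&+\lambda_1\,[c_1a_1(V)-b_1(V)]+\lambda_2\,[c_2a_2(U)-b_2(U)].\label{eq:gap}
\end{align}
Since $a_1(U)\ge a_1(V)$, all four brackets are nonnegative.

The point $R^*=\big(\frac{1+c_1}{8},\frac{1+c_2}{8},\frac54\big)$ lies in $\Rc(W)$. To attain it, take $X$ uniform and $U=(S,\tilde B)$, where $\tilde B$ is $B$ erased independently with probability $\frac12$. Let $V=U$ when $S=1$ and $V=(U,B)$ when $S=2$.

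Now suppose that some chain has $r_l\ge R_l^*$ for all $l$. Since $\lambda_1R_1^*+\lambda_2R_2^*+R_3^*=\frac32$, identity \eqref{eq:gap} forces $X$ to be uniform, $r_l=R_l^*$ for all $l$, and all four brackets to vanish. In particular $S$ is a function of $U$. Also $r_s=(1+c_s)a_s(U)$, and hence $a_s(U)=\frac18$, for $s=1,2$.

The posterior $q=P(B=1|U)$ takes values in $\{0,\frac12,1\}$. On $\{S=2\}$ this follows from the fourth bracket and \eqref{eq:bsc}. On $\{S=1\}$ it follows from the third bracket, because $a_1(U)=a_1(V)$ gives $P(B=1|V)=q$ there. For each $s$, the equation $a_s(U)=\frac18$ now says that $P(q=\frac12\,|\,S=s)=\frac12$. As $B$ is uniform given $S=s$, the values $q=0$ and $q=1$ each have conditional probability $\frac14$. So the function $(S,q)$ of $U$ takes six values, and $|U|\ge6=|X|+2$.

\end{document}
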